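\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{Sharp spectral gaps and linear instability\\ for beams with any number of intermediate piers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantitative spectral theorem is proved for a hinged beam of length $L$ with $N$ intermediate piers in arbitrary position. Denoting the eigenvalues by $\lambda_n^4$, every gap $\lambda_{n+1}-\lambda_n$ is bounded from below, with the optimal power of the distance between the piers. The limit points of the gaps are determined exactly for almost every position of the piers. For every position they lie between $\frac4L\arctan\big((\sqrt2-1)^N\big)$ and $\frac{(N+2)\pi}{2L}$, and both constants are sharp. The nodes of the eigenfunctions are located span by span. The last part concerns the linear instability of two nonlinear beam equations. For the first one, the energy threshold is shown to be positive without any truncation of the spectrum. For the second one, the resonant lines are proved to be monotone, as conjectured by Garrione and Gazzola.
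\end{abstract}

\section{Introduction}

A bridge oscillating on one mode may suddenly pass its energy to another mode. In the nonlinear beam models for this phenomenon, the energy needed for the transfer depends on how far apart the two frequencies are. The frequencies depend, in turn, on the position of the piers. It is therefore important to know how close two of them can be.

Garrione and Gazzola \cite{GG} developed a spectral theory for a hinged beam with two symmetric piers. They proved that the eigenvalues $\lambda_n^4$ are simple and analytic in the position of the piers, they counted and located the zeros of the eigenfunctions, and they showed that any interval of width $3$ contains three of the $\lambda_n$'s when the length is $2\pi$ \cite[Theorems 8, 10, 11]{GG}. They observed that the gaps may be very small, but gave no lower bound for them. Asymmetric beams and beams with more piers were left as open problems. Later, Garrione \cite{G} treated one pier in any position, while Berchio, Falocchi and Garrione \cite{BFG} proved simplicity for two symmetric piers and a nonconstant symmetric density.

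Beams on many supports also have an older history. The simplicity of their eigenvalues and the total number of nodes of their modes belong to the oscillation theory of Gantmacher and Krein \cite{GK}. We claim no novelty for these two facts, which we recover along the way. They do not say how far the eigenvalues are from each other. Gap conditions for other systems of beams have been studied in control theory \cite{DN,MR}, and lower bounds on eigenvalue splittings are known for Schr\"odinger operators \cite{KS}. As far as we know, no sharp estimate was available for beams with piers.

In this paper both the number and the position of the piers are arbitrary. Theorem \ref{nodal} extends the qualitative results of \cite{GG} and confirms a guess made there about positive eigenfunctions. Our main results are Theorems \ref{allgaps} and \ref{sharp}, which replace simplicity by optimal bounds on the gaps. They are new also for two symmetric piers. We then turn to stability. Corollary \ref{threshold} defines the energy threshold on the whole spectrum, rather than on the twelve modes retained in \cite{GG}. Theorem \ref{lines} proves the monotonicity of the resonant lines, which was observed numerically in \cite{GG} and assumed in \cite[Theorem 28]{GG}.

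The proofs use a Pr\"ufer angle and the classical reduction of a multi-span beam to a recurrence between consecutive supports, see e.g.\ \cite{Mi}. We also borrow from quantum graphs the idea of reading the gaps on a linear flow on a torus \cite{BG,AV}. The sharp constants come from the fact that, at high frequency, every pier acts on the angle through the same matrix, whose norm is $1+\sqrt2$.

\section{The physical model}

The beam is the interval $I=(0,L)$. It is hinged at the endpoints and at $N\ge1$ piers, so that its supports are
$$0=x_0<x_1<\dots<x_N<x_{N+1}=L .$$
The spans $(x_j,x_{j+1})$ have lengths $\ell_j$, and $\ell=(\ell_0,\dots,\ell_N)$. We denote by $\ell_*$ the least $\ell_j$, and by $d$ the least distance between two piers ($d=L$ if $N=1$). The beam of \cite{GG} corresponds to $N=2$ and $\ell=\big((1-a)\pi,2a\pi,(1-a)\pi\big)$.

The vibrating modes are the nontrivial $e\in V(I):=\{u\in H^2(I);\ u(x_0)=\dots=u(x_{N+1})=0\}$ such that
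\begin{equation}\label{weak}
\int_Ie''v''=\mu\int_Iev\qquad\forall v\in V(I).
\end{equation}
Integrating by parts, one sees that \eqref{weak} holds if and only if $e\in C^2(\overline I)$, $e''''=\mu e$ on each span, and $e''(0)=e''(L)=0$. We write the eigenvalues in increasing order as $\mu_n=\lambda_n^4$ ($n\ge0$, $\lambda_n>0$), with $L^2$-orthonormal eigenfunctions $e_n$. Since $V(I)$ has codimension $N$ in $H^2\cap H^1_0(I)$, the min-max principle gives
\begin{equation}\label{minmax}
(n+1)\pi\le L\lambda_n\le(n+1+N)\pi .
\end{equation}
Throughout the paper, $c$ and $C$ are positive absolute constants. In particular, they do not depend on $n$, $N$ or $\ell$.

\section{Vibrating modes of a beam with $N$ piers}

\subsection{Eigenvalues and nodal properties}

A \emph{node} of $e$ is either a zero inside a span or a pier where $e'=0$. For $1\le j\le N$, let $\mathcal B_j$ be the beam $(0,x_j)$ which is hinged at $x_0,\dots,x_{j-1}$ and clamped at $x_j$. Let $\alpha\approx3.927$ and $\beta\approx4.730$ be the least positive roots of $\tan\theta=\tanh\theta$ and of $\cos\theta\cosh\theta=1$, respectively. The following statement is proved in Section \ref{pf1}.

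\begin{theorem}\label{nodal}
For any number and position of the piers, the following facts hold.

$(i)$ Each $\mu_n$ is simple and analytic in $\ell$, and $\partial\mu_n/\partial\ell_j<0$ for all $j$.

$(ii)$ The eigenfunction $e_n$ has exactly $n$ nodes. The number of its nodes in $(0,x_j)$ equals the number of eigenvalues of $\mathcal B_j$ smaller than $\mu_n$. The pier $x_j$ is a node if and only if $\mu_n$ is an eigenvalue of $\mathcal B_j$.

$(iii)$ There exists a nonnegative eigenfunction if and only if $\ell$ is proportional to $(\alpha,\beta,\dots,\beta,\alpha)$. In this case it is a multiple of $e_N$, and $L\lambda_N=2\alpha+(N-1)\beta$.
\end{theorem}

Item $(iii)$ confirms the expectation in \cite[Section 7.3]{GG} that only the $(N+1)$-th mode can be positive. For $N=2$ it gives $a=\beta/(2\alpha+\beta)\approx0.3759$, the value found there numerically.

\subsection{The spectral gaps}

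Two piers that merge act as a clamp. They cut the beam into independent parts, which may share an eigenvalue. Hence a lower bound valid for all the modes must involve $d$. We prove the next result in Section \ref{pf2}.

\begin{theorem}\label{allgaps}
For any number and position of the piers and for every $n\ge0$,
\begin{equation}\label{lower}
\lambda_{n+1}-\lambda_n\ \ge\ \frac{c^N}{L}\,\min\{1,\lambda_nd\}^{\lfloor N/2\rfloor}.
\end{equation}
For every $N\ge2$, the exponent $\lfloor N/2\rfloor$ cannot be lowered, even if $c$ is allowed to depend on $N$.
\end{theorem}

For high modes the exact constants can be found. Put
$$K:=(1+\sqrt2)^2 .$$
For $\kappa>0$, let $F_\kappa$ be the increasing homeomorphism of $\R$ which fixes the multiples of $\pi$ and satisfies $\tan\big(F_\kappa(\psi)/2\big)=\kappa\tan(\psi/2)$. For $g\ge0$ define
\begin{equation}\label{rec}
\psi_0^\pm=g\ell_0,\qquad\psi_j^\pm=F_{K^{\mp1}}(\psi^\pm_{j-1})+g\ell_j\qquad(j=1,\dots,N).
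\end{equation}
Then $\psi_N^\pm$ increases strictly from $0$ to $+\infty$ with $g$. We denote by $g_\pm=g_\pm(\ell)$ the unique value of $g$ for which $\psi_N^\pm=\pi$. For this value, $\psi_j^\pm\in(0,\pi)$ for all $j<N$. Our second main result is proved in Section \ref{pf3}.

\begin{theorem}\label{sharp}
For any number and position of the piers, the following facts hold.

$(i)$ For every $n\ge0$,
$$g_--\frac{C}{\ell_*}\,e^{-\lambda_n\ell_*}\ \le\ \lambda_{n+1}-\lambda_n\ \le\ g_++\frac{C}{\ell_*}\,e^{-\lambda_n\ell_*}.$$

$(ii)$ If $\ell_0,\dots,\ell_N$ are linearly independent over $\mathbb Q$, then the set of limit points of $\lambda_{n+1}-\lambda_n$ is exactly $[g_-,g_+]$. The same is true if $N=2$, $\ell_0=\ell_2$ and $\ell_0/\ell_1\notin\mathbb Q$.

$(iii)$ One has
$$\frac4L\arctan\big((\sqrt2-1)^N\big)\le\liminf_{n\to\infty}(\lambda_{n+1}-\lambda_n)\le\limsup_{n\to\infty}(\lambda_{n+1}-\lambda_n)\le\frac{(N+2)\pi}{2L},$$
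and both constants are optimal for every $N$.

$(iv)$ The limit points of $L\lambda_n/\pi-(n+1)$ belong to $[N/2,N]$. They fill this interval if $\ell_0,\dots,\ell_N$ are linearly independent over $\mathbb Q$.
\end{theorem}

Some comments are in order. Item $(iii)$ shows that the exponential dependence on $N$ in \eqref{lower} is necessary. The lower constant is approached when all the piers gather at the midpoint of the beam. The upper constant is approached when $\ell$ is nearly proportional to $(3,2,\dots,2,3)$.

For the beam of \cite{GG}, the numbers $g_\pm$ are the least positive solutions of
$$K^{\mp1}\tan\frac{g(1-a)\pi}{2}=\tan\Big(\frac\pi4-\frac{ga\pi}{2}\Big).$$
For the span ratio $a=14/25$ of the Tacoma Narrows Bridge this gives $g_-\approx0.179$ and $g_+\approx0.777$. The eleven gaps obtained from \cite[Table 1]{GG} range from $0.18$ to $0.78$, so the description is already accurate for the lowest modes.

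\section{Linear instability for nonlinear beam equations}

We consider the two equations of \cite[Section 4.4]{GG}, in weak form on $V(I)$:
\begin{gather}
u_{tt}+u_{xxxx}+\|u\|_{L^2}^2u=0,\label{eqA}\\
u_{tt}+\big(1+\|u_{xx}\|_{L^2}^2\big)u_{xxxx}=0.\label{eqB}
\end{gather}
Both have solutions $W(t)e_i(x)$, where $W$ solves a Duffing equation. The linear stability of such a solution with respect to the mode $e_j$ is governed by a Hill equation. This reduction only uses the orthogonality of the eigenfunctions, so it holds for any number of piers.

For \eqref{eqA}, instability occurs if and only if $j>i$ and the energy exceeds $\mu_j(\mu_j-\mu_i)$, see \cite{GaGa} and \cite[Proposition 26]{GG}. The energy threshold of the whole beam is therefore
$$\mathbb E(\ell):=\inf_{n\ge0}\ \mu_{n+1}(\mu_{n+1}-\mu_n).$$
Its positivity was noticed in \cite{GG} for $a=1/2$. By \eqref{minmax} and \eqref{lower},
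$$\mu_{n+1}(\mu_{n+1}-\mu_n)\ge4\lambda_n^7(\lambda_{n+1}-\lambda_n)\ge 4c^NL^{-8}(d/L)^{\lfloor N/2\rfloor}(n+1)^7 .$$
Hence, locally uniformly in $\ell$, only finitely many $n$ compete for the infimum. Together with Theorem \ref{nodal}-$(i)$, this yields the following statement.

\begin{corollary}\label{threshold}
For any number and position of the piers, $\mathbb E(\ell)$ is attained and $\mathbb E(\ell)\ge4c^NL^{-8}(d/L)^{\lfloor N/2\rfloor}$. Moreover, $\mathbb E$ is locally Lipschitz continuous in $\ell$.
\end{corollary}

For \eqref{eqB}, put $\Gamma=\mu_j/\mu_i$ and $\delta=\lambda_i^2W(0)$, with $\dot W(0)=0$. After a scaling, the Hill equation reads
\begin{equation}\label{hill}
\ddot\xi+\Gamma(1+\Phi^2)\xi=0,\qquad\mbox{where}\quad\ddot\Phi+\Phi+\Phi^3=0,\quad\Phi(0)=\delta,\quad\dot\Phi(0)=0 .
\end{equation}
By Floquet theory \cite{E}, its positive periodic and antiperiodic eigenvalues form the \emph{resonant lines}
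$$\Gamma_1^-(\delta)\le\Gamma_1^+(\delta)<\Gamma_2^-(\delta)\le\Gamma_2^+(\delta)<\cdots,\qquad\Gamma_k^\pm(0)=k^2 .$$
There is instability for $\Gamma_k^-<\Gamma<\Gamma_k^+$ and stability for $\Gamma_k^+<\Gamma<\Gamma_{k+1}^-$. It is known that $\Gamma_1^-\equiv1$ and that $\Gamma_k^\pm(\delta)\to k(2k\pm1)$ as $\delta\to\infty$, see \cite{CW} and \cite[Section 4.4.2]{GG}. In Section \ref{pf4} we prove the monotonicity conjectured in \cite[Section 4.4.3]{GG}.

\begin{theorem}\label{lines}
Except for $\Gamma_1^-\equiv1$, all the resonant lines of \eqref{hill} are strictly increasing functions of $\delta\ge0$.
\end{theorem}

Thus, for a given couple of modes,
\begin{center}
{\bf a growing amplitude never returns to a resonant tongue that it has left.}
\end{center}
For $\Gamma>1$, the amplitude beyond which \eqref{hill} remains unstable equals $(\Gamma_k^+)^{-1}(\Gamma)$ if $k(2k-1)\le\Gamma<k(2k+1)$ for some $k$, and equals $+\infty$ otherwise. This is a lower semicontinuous function of $\Gamma$. Consequently, the lower semicontinuity of the twelve-modes threshold, stated conditionally in \cite[Theorem 28]{GG}, holds unconditionally and for any number of piers.

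\section{Proofs}

\subsection{Crossing a span}

We use the matrices
$$J=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad R(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},$$
and, for $\theta>0$,
$$T(\theta)=\frac1{\sinh\theta-\sin\theta}\begin{pmatrix}\cos\theta\sinh\theta-\sin\theta\cosh\theta&2(1-\cos\theta\cosh\theta)\\ \sin\theta\sinh\theta&\cos\theta\sinh\theta-\sin\theta\cosh\theta\end{pmatrix}.$$
Direct computations give $\det T=1$, $T^{-1}=JTJ$, and
\begin{equation}\label{asy}
T(\theta)=\begin{pmatrix}-2&\theta\\3/\theta&-2\end{pmatrix}+O(\theta^3)\quad(\theta\to0),\qquad T(\theta)=BR(\theta)B+O(e^{-\theta})\quad(\theta\to\infty).
\end{equation}
Moreover, $\theta T(\theta)$ is analytic at $\theta=0$.

\begin{lemma}\label{span}
For $\theta>0$ and $X=(P,Q)\in\R^2$ there is a unique solution of $U''''=U$ such that $U(0)=U(\theta)=0$ and $(U',-U''/2)(0)=X$. It satisfies
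$$(U',-U''/2)(\theta)=T(\theta)X,\qquad\max_{[0,\theta]}|U|\le C\min\{|X|,|T(\theta)X|\}.$$
If $X\ne0$, all its zeros in $(0,\theta)$ are simple.
\end{lemma}

\begin{proof}
The conditions at $0$ give
$$U(t)=\tfrac P2(\sinh t+\sin t)-Q(\cosh t-\cos t)+\kappa(\sinh t-\sin t),$$
and $U(\theta)=0$ determines $\kappa$. Differentiating, we obtain $T$.

If $\theta\le1$, then $|\kappa|\le C|X|\theta^{-2}$, so that $|U|\le C|X|$. If $\theta\ge1$, then $T(\theta)$ is bounded. The function $w=(U+U'')/2$ solves $w''=w$ with boundary values $O(|X|)$, so $w$ and $w'(0)$ are $O(|X|)$. Then $v=U-w$ solves $v''=-v$ with initial data $O(|X|)$, and again $|U|\le C|X|$. The bound by $|T(\theta)X|$ follows by reflection.

The last claim goes back to \cite{LN}. If $U(t_0)=U'(t_0)=0$, then $U(t_0+t)$ is a nontrivial combination of the even function $\cosh t-\cos t$ and of the odd function $\sinh t-\sin t$. Both are positive for $t>0$. Hence $U$ has no zero on one of the two sides of $t_0$, contradicting $U(0)=U(\theta)=0$.
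\end{proof}

For $\mu=\lambda^4\ge0$, let $u=u(x;\mu)$ be the function in $C^2(\overline I)$ such that
$$u''''=\mu u\mbox{ on each span},\qquad u(x_j)=0\ \ \forall j,\qquad u'(0)=1,\quad u''(0)=0 .$$
It is uniquely constructed span after span, by Lemma \ref{span} (with cubic polynomials if $\mu=0$). The construction is analytic in $(\mu,\ell)$, also at $\mu=0$, because the solution with Cauchy data $(0,0,0,1)$ is entire in $\mu$ and positive for $x>0$. We put
$$Y_j=\big(u'(x_j),-u''(x_j)\big),\qquad X_j=\Big(\frac{u'(x_j)}\lambda,-\frac{u''(x_j)}{2\lambda^2}\Big),\qquad\mbox{so that}\quad X_{j+1}=T(\lambda\ell_j)X_j .$$
In particular, $Y_j\neq0$. Since $(\partial_\mu u)''''-\mu\,\partial_\mu u=u$, Green's formula on the first $j$ spans gives
\begin{equation}\label{green}
\det(Y_j,\partial_\mu Y_j)=\big(u''\partial_\mu u'-u'\partial_\mu u''\big)(x_j)=\int_0^{x_j}u^2>0\qquad(j\ge1).
\end{equation}
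Indeed, the terms with third derivatives vanish at the supports, and the others cancel at the intermediate piers.

For $\mu=0$ one has
$$-Y_{j+1}=\begin{pmatrix}2&-\ell_j/2\\-6/\ell_j&2\end{pmatrix}Y_j,\qquad Y_0=(1,0),$$
so $(-1)^jY_j$ lies in the open fourth quadrant for $j\ge1$. Let $\phi_j(\mu)$ be the continuous argument of $(-1)^jY_j$ with $\phi_j(0)\in(-\pi/2,0)$. By \eqref{green}, $\phi_j'>0$.

\subsection{Proof of Theorem \ref{nodal}}\label{pf1}

$(i)$ Every eigenfunction is a multiple of $u(\cdot\,;\mu)$, and $\mu$ is an eigenvalue if and only if $u''(L)=0$. Thus the eigenvalues are simple and are characterized by
\begin{equation}\label{char}
\phi_{N+1}(\mu_n)=n\pi .
\end{equation}
Analyticity follows from the Implicit Function Theorem.

Now fix $\mu>0$ and let $z=\partial u/\partial\ell_j$ on the span $(x_j,x_{j+1})$. Then $z''''=\mu z$, with $z=z'=z''=0$ at $x_j$ and $z=-u'$ at $x_{j+1}$. Green's formula gives $z'u''-z''u'=-u'u'''$ at $x_{j+1}$. Since $\partial_{\ell_j}Y_{j+1}=(u''+z',-u'''-z'')(x_{j+1}^-)$, we find
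$$\det(Y_{j+1},\partial_{\ell_j}Y_{j+1})=(u'')^2-2u'u'''+\mu u^2\quad\mbox{at }x_{j+1}^- .$$
The expression on the right is constant on the span, and it is positive at a maximum point of $|u|$. The subsequent transfer matrices do not depend on $\ell_j$ and have determinant $1$. Hence $\partial_{\ell_j}\phi_{N+1}>0$, and \eqref{char} gives $\partial\mu_n/\partial\ell_j<0$.

$(ii)$ The function $q(x;\mu)=u(x;\mu)/\prod_{i=0}^{N+1}(x-x_i)$ is of class $C^1$ in $(x,\mu)$, and $q(0;\mu)\ne0$. Its zeros in $I$ are the nodes of $u$. They are simple zeros of $q$, by Lemma \ref{span} and because $Y_i\ne0$. For $\mu=0$ there are none: on each span $u$ is a cubic polynomial whose slopes at the two ends have opposite signs.

Therefore, for $1\le j\le N+1$, the number of nodes in $(0,x_j)$ can change only at values of $\mu$ for which $u'(x_j)=0$. At such a value, a zero of $q$ passes through $x_j$ with velocity $-2\partial_\mu u'(x_j)/u''(x_j)$, which is negative by \eqref{green}. (For $j=N+1$ we continue $u$ analytically beyond $L$.) So exactly one node enters $(0,x_j)$, and the number of nodes in $(0,x_j)$ is
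$$\#\{\nu\in(0,\mu);\ u'(x_j;\nu)=0\}.$$
For $j\le N$, the zeros of $u'(x_j;\cdot)$ are the eigenvalues of $\mathcal B_j$. For $j=N+1$ and $\mu=\mu_n$, we are counting the odd multiples of $\pi/2$ in $(0,n\pi)$, which are $n$.

$(iii)$ A nonnegative eigenfunction has zero slope at every pier. It is thus a nonnegative eigenfunction of the hinged-clamped problem on the two outer spans, and of the clamped problem on the others. For these one-span problems the first eigenfunction is positive \cite{GK}, so all the others change sign. Hence $\lambda\ell=(\alpha,\beta,\dots,\beta,\alpha)$. The nodes are precisely the $N$ piers, so $n=N$.

Conversely, assume that $\lambda\ell$ has this form. The positive first eigenfunctions of the single spans have positive second derivative at the clamped ends. After multiplication by suitable positive constants, they glue into a $C^2$ function, which solves \eqref{weak}.

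\subsection{Proof of Theorem \ref{allgaps}}\label{pf2}

If $\lambda_{n+1}>2\lambda_n$, then \eqref{lower} follows from \eqref{minmax}. So assume that $\lambda_{n+1}\le2\lambda_n$, and let $\lambda\in[\lambda_n,\lambda_{n+1}]$. Put
$$k=\lfloor N/2\rfloor,\qquad j=k+1,\qquad\eps=\min\{1,\lambda_nd\}.$$
On each side of $x_j$ there are at most $k$ inner spans. By \eqref{asy}, on any inner span the entries of $T^{\pm1}$ are bounded by $C$, except for the entry $(2,1)$, which is bounded by $C/\eps$.

Expand a product of at most $k$ such matrices as a sum over paths of indices. The entry $(2,1)$ cannot be used twice in a row. A path therefore uses it at most $\lceil k/2\rceil$ times if it starts from the first coordinate, and at most $\lfloor k/2\rfloor$ times otherwise. Going backwards from $X_j$ to $X_1$ and applying Lemma \ref{span}, we get
$$\max_{[0,x_j]}|u|^2\le C^N|Z|^2,\qquad Z:=\big(b_1u'(x_j),-b_2u''(x_j)\big),$$
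where $b_1=\eps^{-\lceil k/2\rceil}\lambda_n^{-1}$ and $b_2=\eps^{-\lfloor k/2\rfloor}\lambda_n^{-2}$. By \eqref{green},
$$0<\frac{d}{d\mu}\arg Z=\frac{b_1b_2}{|Z|^2}\int_0^{x_j}u^2\le C^NL\,\eps^{-k}\lambda_n^{-3}.$$

Let $\widetilde Z$ be defined in the same way from the solution constructed starting at $x=L$. By reflection, the same bounds hold for $-\frac d{d\mu}\arg\widetilde Z$. Now $\mu$ is an eigenvalue if and only if $Z$ and $\widetilde Z$ are parallel. Hence $\arg Z-\arg\widetilde Z$ increases by $\pi$ between $\mu_n$ and $\mu_{n+1}$, and
$$\pi\le2C^NL\,\eps^{-k}\lambda_n^{-3}(\mu_{n+1}-\mu_n)\le30\,C^NL\,\eps^{-k}(\lambda_{n+1}-\lambda_n).$$
This proves \eqref{lower}.

To prove optimality, let $N\ge2$ and $\ell_0=\ell_N=1$. For even $N$, take inner spans of lengths $d,\frac12,d,\frac12,\dots,d$, where $d$ is small and appears $k$ times. For odd $N$, take the same list and repeat its central term. Let $\Pi=T(\lambda\ell_{N-1})\cdots T(\lambda\ell_1)$. By symmetry $\Pi^{-1}=J\Pi J$, that is, $\Pi_{11}=\Pi_{22}$.

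Let $E=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, so that $EME=M_{12}E$ for every matrix $M$. By \eqref{asy}, both $d\,T(\lambda d)$ and $d\,T(\lambda d)^2$ are analytic at $d=0$, where they are nonzero multiples of $E$. Moreover, $T_{12}$ and $(T^2)_{12}=2T_{11}T_{12}$ do not vanish at $\alpha/2$. Thus $d^k\Pi$ is analytic near $(\lambda,d)=(\alpha,0)$, and for $d=0$ it equals $b(\lambda)E$ with $b(\alpha)\ne0$.

Let $X=(P,Q)$ be the first column of $T(\lambda)$. At $\lambda=\alpha$, $P$ has a simple zero and $Q\ne0$. If $\Pi X=\pm JX$, then $T(\lambda)\Pi X=\pm J(1,0)$ is horizontal, so $\lambda^4$ is an eigenvalue. Since $\det\Pi=1$, $\Pi_{11}=\Pi_{22}$ and $\Pi_{21}\ne0$, the equation $\Pi X=\pm JX$ is equivalent to its second component, namely to
$$d^k\big(\Pi_{21}P/Q+\Pi_{22}\big)=\pm d^k .$$
The left hand side is analytic and reduces to $bP/Q$ for $d=0$. By the Implicit Function Theorem, the two signs give two distinct roots, which tend to $\alpha$ as $d\to0$ and whose distance is $O(d^k)$. Hence \eqref{lower} fails with any smaller exponent.

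\subsection{Proof of Theorem \ref{sharp}}\label{pf3}

The matrix $A=B^2$ describes the action of a pier at high frequency. It maps a vector of argument $t$ into a vector of argument $\A(t)$, where $\A$ is the increasing diffeomorphism of $\R$ defined by
$$\cot\A(t)=\cot t-2,\qquad\A(0)=0,\qquad\A(t+\pi)=\A(t)+\pi .$$

\begin{lemma}\label{dist}
The range of $t\mapsto\A(t)-t$ is $[0,\pi/2]$. For $\psi\in(0,\pi)$, the range of $t\mapsto\A(t+\psi)-\A(t)$ is $[F_{1/K}(\psi),F_K(\psi)]$.
\end{lemma}

\begin{proof}
The first claim is elementary; the maximum is attained at $t=\pi/4$. The singular values of $A$ are $K^{\pm1/2}$, so for the second claim we may replace $A$ by ${\rm diag}(K^{1/2},K^{-1/2})$. The unit vectors of arguments $t\pm\psi/2$ are then mapped into vectors forming an angle $\psi'$ with
$$\cot\psi'=\frac{(K+K^{-1})\cos\psi+(K-K^{-1})\cos2t}{2\sin\psi}.$$
The extreme cases $\cos2t=\pm1$ give $\tan(\psi'/2)=K^{\mp1}\tan(\psi/2)$.
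\end{proof}

Write $T(\theta)=BG(\theta)B$. By \eqref{asy}, there is an absolute constant $\theta_0$ such that, for $\theta\ge\theta_0$, the matrix $G(\theta)$ turns every vector by an angle $\theta+r$, where $r$ is continuous and $|r|\le Ce^{-\theta}$. Since $B(1,0)=(1,0)$,
$$B^{-1}X_{N+1}=G(\lambda\ell_N)A\,G(\lambda\ell_{N-1})\cdots A\,G(\lambda\ell_0)\,(1/\lambda,0).$$
For $\lambda\ell_*\ge\theta_0$, this vector therefore has the continuous argument $\omega(\lambda):=\omega_N$, where
\begin{equation}\label{omega}
\omega_0=\lambda\ell_0+r_0,\qquad\omega_j=\A(\omega_{j-1})+\lambda\ell_j+r_j,\qquad|r_j|\le Ce^{-\lambda\ell_*}.
\end{equation}
It is obtained from $Y_{N+1}$ through an upper triangular matrix with positive diagonal. By \eqref{char}, $\omega(\lambda)\in\pi\Z$ precisely when $\lambda^4$ is an eigenvalue, and
\begin{equation}\label{step}
\omega(\lambda_{n+1})-\omega(\lambda_n)=\pi .
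\end{equation}

$(i)$ Put $g=\lambda_{n+1}-\lambda_n$. By \eqref{minmax} and \eqref{rec}, both $g$ and $g_-$ belong to $(0,\pi/\ell_*]$. If $\lambda_n\ell_*<\theta_0$, the claim thus holds for a large enough $C$.

Otherwise, let $\Delta_j=\omega_j(\lambda_{n+1})-\omega_j(\lambda_n)$, $\Delta_{-1}=0$ and $\eta=2Ce^{-\lambda_n\ell_*}/\ell_*$. By \eqref{omega}, for suitable $t_j\in\R$,
$$\Delta_j=\A(t_j+\Delta_{j-1})-\A(t_j)+g_j\ell_j,\qquad|g_j-g|\le\eta .$$
Suppose that $g+\eta<g_-$, and let $\psi_j^-$ be the sequence \eqref{rec} corresponding to $g_-$. By the monotonicity of $\A$, Lemma \ref{dist} and induction, $\Delta_j<\psi_j^-$ for all $j$. Then $\Delta_N<\pi$, contradicting \eqref{step}. In the same way, $g-\eta>g_+$ would give $\Delta_N>\pi$.

$(ii)$ For $\vartheta\in\R^{N+1}$ put $\Omega_0=\vartheta_0$, $\Omega_j=\A(\Omega_{j-1})+\vartheta_j$ and $\Omega(\vartheta)=\Omega_N$. The function $\Omega$ is strictly increasing in each variable, and it increases by $\pi$ when one variable does. Moreover, $\omega(\lambda)=\Omega(\lambda\ell)+o(1)$ as $\lambda\to\infty$.

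Assume that $t_i\ell\to\vartheta$ modulo $\pi\Z^{N+1}$ for some sequence $t_i\to\infty$, and that
\begin{equation}\label{crit}
\Omega(\vartheta)\in\pi\Z,\qquad\Omega(\vartheta+g\ell)=\Omega(\vartheta)+\pi .
\end{equation}
Up to additive multiples of $\pi$, the functions $\tau\mapsto\omega(t_i+\tau)$ converge locally uniformly to the strictly increasing function $\tau\mapsto\Omega(\vartheta+\tau\ell)$. Hence there are two consecutive $\lambda_n$'s at $t_i+o(1)$ and $t_i+g+o(1)$, and $g$ is a limit point of the gaps.

If the lengths are rationally independent, Kronecker's theorem provides the sequence $t_i$ for every $\vartheta$. It remains to solve \eqref{crit} for each $g\in[g_-,g_+]$. Put $\Delta(\vartheta,g)=\Omega(\vartheta+g\ell)-\Omega(\vartheta)$. The angles $\Omega_0,\dots,\Omega_{N-1}$ can be prescribed freely by choosing $\vartheta_0,\dots,\vartheta_{N-1}$ one after the other. We can thus attain the same endpoint in Lemma \ref{dist} at every pier, and obtain points $\vartheta^\pm$ with $\Delta(\vartheta^\pm,g_\pm)=\pi$. Then
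$$\Delta(\vartheta^+,g)\le\pi\le\Delta(\vartheta^-,g),$$
so $\Delta(\vartheta,g)=\pi$ for some $\vartheta$. Since $\Delta$ does not depend on $\vartheta_N$, we may also arrange that $\Omega(\vartheta)\in\pi\Z$.

In the symmetric case, Kronecker's theorem applies to every $\vartheta=(\vartheta_0,\vartheta_1,\vartheta_0)$. Let $H=R(\vartheta_1/2)AR(\vartheta_0)$. Since $JAJ=A^{-1}$, we have
$$R(\vartheta_0)AR(\vartheta_1)AR(\vartheta_0)=JH^{-1}JH .$$
Hence $\Omega(\vartheta)\in\pi\Z$ if and only if $H(1,0)$ is an eigenvector of $J$, that is, if and only if $\A(\vartheta_0)+\vartheta_1/2\in\frac\pi2\Z$. Furthermore, the identity $F_\kappa(\pi-\psi)=\pi-F_{1/\kappa}(\psi)$ shows that $g_\pm$ is the solution of
$$F_{K^{\mp1}}(g\ell_0)+g\ell_1/2=\pi/2 .$$
For $g\in[g_-,g_+]$, Lemma \ref{dist} then gives $\vartheta_0$ such that $\A(\vartheta_0+g\ell_0)-\A(\vartheta_0)+g\ell_1/2=\pi/2$. Choosing $\vartheta_1=-2\A(\vartheta_0)$, we obtain \eqref{crit}.

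$(iii)$ By \eqref{rec}, $\pi-Lg_-$ is the total length of the $N$ disjoint intervals $\big(\psi_j^-,F_K(\psi_j^-)\big)\subset(0,\pi)$, $0\le j<N$. In the variable $\sigma=\log\tan(\psi/2)$, each of them has length $\log K$, and $d\psi=d\sigma/\cosh\sigma$. Since $1/\cosh\sigma$ is even and decreasing in $|\sigma|$,
$$\pi-Lg_-\le\int_{|\sigma|\le\frac N2\log K}\frac{d\sigma}{\cosh\sigma}=\pi-4\arctan\big(K^{-N/2}\big).$$
Similarly, $Lg_+-\pi$ is the sum of the lengths of the $N$ intervals $\big(F_{1/K}(\psi_j^+),\psi_j^+\big)$. Each of these lengths is at most $\pi-4\arctan(K^{-1/2})=\pi/2$. The two bounds now follow from $(i)$.

The numbers $g_\pm$ are defined and continuous for all $\ell\ne0$ with nonnegative components. The first bound is an equality for $\ell=(L/2,0,\dots,0,L/2)$. The second one is an equality for $\ell$ proportional to $(3,2,\dots,2,3)$, because $F_{1/K}(3\pi/4)=\pi/4$. Rationally independent lengths are dense, so $(ii)$ gives optimality.

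$(iv)$ By \eqref{step}, the integer $\omega(\lambda_n)/\pi-n$ does not depend on $n$ for large $n$. It is locally constant in $\ell$, so we may compute it for equal spans. In this case, if $\lambda\ell_0=q\pi$ with $q$ a large integer, then $\sin(\lambda x)$ is an eigenfunction with $n=(q-1)(N+1)$ nodes, and $\Omega(\lambda\ell)=q(N+1)\pi$. Thus $\omega(\lambda_n)=(n+1+N)\pi$. By \eqref{omega},
$$L\lambda_n=(n+1+N)\pi-\sum_{j=0}^{N-1}\big(\A(\omega_j)-\omega_j\big)+o(1).$$
By Lemma \ref{dist}, the sum belongs to $[0,N\pi/2]$. For independent lengths every value in this interval is approached. Indeed, as in $(ii)$, we prescribe $\Omega_0,\dots,\Omega_{N-1}$, choose $\vartheta_N$ so that $\Omega(\vartheta)\in\pi\Z$, and apply Kronecker's theorem.

\subsection{Proof of Theorem \ref{lines}}\label{pf4}

We have $\Phi(t)=\delta\cn\big(t\sqrt{1+\delta^2}\big)$, where the Jacobi functions have parameter $m=\delta^2/(2+2\delta^2)$. This parameter increases with $\delta$ and belongs to $[0,1/2)$. Put
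$$s=\sn^2t,\qquad p=\dn^2t=1-ms,\qquad w=1-2ms,\qquad h=\frac{s}{2p}.$$
After a time scaling, \eqref{hill} becomes
\begin{equation}\label{lame}
\ddot y+\Gamma wy=0 .
\end{equation}
Since $w$ is even, the resonant lines are the positive eigenvalues of \eqref{lame} on $(0,\tau)$, where $\tau$ is the quarter period of $\sn$, with a Dirichlet or a Neumann condition at each end. For each of these four problems the eigenvalues are simple. It suffices to prove that $\Gamma'(m)>0$ on every branch starting from some $k^2\ge1$, except for the branch $\Gamma\equiv1$, $y=\cn$.

With $\sin x=\sn t$, the interval becomes $(0,\pi/2)$, we have $s=\sin^2x$, and the Rayleigh quotient is $\int p^{1/2}y_x^2\,dx\big/\int wp^{-1/2}y^2\,dx$. We differentiate it with respect to $m$ and go back to the variable $t$. This gives
$$\mathcal D:=\Gamma'(m)\int_0^\tau wy^2=\int_0^\tau\Big[-h\dot y^2+\Gamma(2s-wh)y^2\Big].$$
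Multiplying \eqref{lame} by $hy$ yields $\int_0^\tau(h\dot y^2+\dot hy\dot y-\Gamma why^2)=0$. Since $2p-w=1$, we infer that
\begin{equation}\label{D}
\mathcal D=\int_0^\tau\Big[\dot h\,y\dot y+\Gamma\frac sp\,y^2\Big],\qquad\dot h=\Big(\frac{s(1-s)}{p^3}\Big)^{1/2}.
\end{equation}

The nonconstant branch starting from $\Gamma=1$ is the first eigenvalue for $y(0)=\dot y(\tau)=0$. Its eigenfunction is positive and concave, hence increasing. So $\mathcal D>0$ by \eqref{D}.

All the other branches start from $\Gamma\ge4$. Let $f=\sn\cn/\dn$, which vanishes at $0$ and $\tau$. Multiplying \eqref{lame} by $2f\dot y-y$ and integrating by parts, we obtain
$$\int_0^\tau\Big[(1+\dot f)\dot y^2+\Gamma\big(w(\dot f-1)+\dot wf\big)y^2\Big]=0 .$$
Here $\dot f=(1-2s+ms^2)/p$ and $\dot wf=-4ms(1-s)$, so this identity reads
\begin{equation}\label{poho}
\int_0^\tau\Big[\frac{(1-s)(1+p)}{p}\,\dot y^2-\Gamma\frac sp\,S\,y^2\Big]=0,\qquad S:=w(2-m-ms)+4m(1-s)p .
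\end{equation}
Since $0\le w\le p$, we have $S\le(2+3m)p\le\frac72p$. Adding one seventh of \eqref{poho} to \eqref{D}, we get
$$\mathcal D\ge\int_0^\tau\Big[\frac{(1-s)(1+p)}{7p}\,\dot y^2+\dot h\,y\dot y+\Gamma\frac sp\Big(1-\frac p2\Big)y^2\Big].$$
For $0<s<1$, the integrand is a positive definite form in $(y,\dot y)$ provided that
$$\frac{4\Gamma}{7}\,p(1+p)\Big(1-\frac p2\Big)>1 .$$
As $p\in[\frac12,1]$, the left hand side is at least $9\Gamma/28$. Therefore $\Gamma'(m)>0$ whenever $\Gamma>28/9$. A branch starting from $\Gamma\ge4$ thus stays in this region and is strictly increasing.

\section{Final comments and open questions}

$\bullet$ The exponent in Theorem \ref{allgaps} and the two constants in Theorem \ref{sharp}-$(iii)$ are optimal. We have not determined the best constant in \eqref{lower}, which also involves the low modes.

$\bullet$ For rationally dependent lengths, the limit points of the gaps may form a proper subset of $[g_-,g_+]$, as happens for $a=1/2$ in \cite[Corollary 7]{GG}. By the proof of Theorem \ref{sharp}-$(ii)$ and compactness, they are always the solutions $g$ of \eqref{crit}, with $\vartheta$ in the closure of $\R\ell+\pi\Z^{N+1}$. We have no closed formula for this set in general.

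$\bullet$ We have only considered homogeneous beams. It would be interesting to find the sharp gaps for the discontinuous densities of \cite{BFG}, and to determine rigorously the position of the piers that maximizes $\mathbb E$.

\begin{thebibliography}{99}
\bibitem{AV} L. Alon, C. Vinzant, \emph{Gap distributions of Fourier quasicrystals with integer weights via Lee--Yang polynomials}, Rev. Mat. Iberoam. 40 (2024), 2203--2250.
\bibitem{BG} F. Barra, P. Gaspard, \emph{On the level spacing distribution in quantum graphs}, J. Statist. Phys. 101 (2000), 283--319.
\bibitem{BFG} E. Berchio, A. Falocchi, M. Garrione, \emph{On the stability of a nonlinear nonhomogeneous multiply hinged beam}, SIAM J. Appl. Dyn. Syst. 20 (2021), 908--940.
\bibitem{CW} T. Cazenave, F.B. Weissler, \emph{Unstable simple modes of the nonlinear string}, Quart. Appl. Math. 54 (1996), 287--305.
\bibitem{DN} B. Dekoninck, S. Nicaise, \emph{Control of networks of Euler--Bernoulli beams}, ESAIM Control Optim. Calc. Var. 4 (1999), 57--81.
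\bibitem{E} M.S.P. Eastham, \emph{The spectral theory of periodic differential equations}, Scottish Academic Press, 1973.
\bibitem{GK} F.R. Gantmacher, M.G. Krein, \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}, revised edition, AMS Chelsea, 2002.
\bibitem{G} M. Garrione, \emph{Beams with an intermediate pier: spectral properties, asymmetry and stability}, Math. Eng. 3(2) (2021), 1--21.
\bibitem{GG} M. Garrione, F. Gazzola, \emph{Linear and nonlinear equations for beams and degenerate plates with multiple intermediate piers}, arXiv:1809.03948 (2018).
\bibitem{GaGa} C. Gasparetto, F. Gazzola, \emph{Resonance tongues for the Hill equation with Duffing coefficients and instabilities in a nonlinear beam equation}, arXiv:1703.06362 (2017).
\bibitem{KS} W. Kirsch, B. Simon, \emph{Universal lower bounds on eigenvalue splittings for one dimensional Schr\"odinger operators}, Comm. Math. Phys. 97 (1985), 453--460.
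\bibitem{LN} W. Leighton, Z. Nehari, \emph{On the oscillation of solutions of self-adjoint linear differential equations of the fourth order}, Trans. Amer. Math. Soc. 89 (1958), 325--377.
\bibitem{MR} D. Mercier, V. R\'egnier, \emph{Boundary controllability of a chain of serially connected Euler--Bernoulli beams with interior masses}, Collect. Math. 60 (2009), 307--334.
\bibitem{Mi} J.W. Miles, \emph{Vibrations of beams on many supports}, J. Engrg. Mech. Div. ASCE 82 (1956), 1--9.
\end{thebibliography}

\end{document}
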